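# A Partial Fraction Proof of the Murnaghan-Nakayama Rules for Iwahori-Hecke Algebras of $G(r,p,n)$

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Halverson and Ram obtained Murnaghan-Nakayama rules for the Iwahori-Hecke algebras of the complex reflection groups $G(r,p,n)$ from an extension of Greene's theorem on Möbius functions of planar posets. We give a short, self-contained proof of these rules. The required sums over standard tableaux are the coefficients of one rational function of a variable $z$. This function is a product with one factor for each box, in which every position outside the shape is labelled $z$. Taking a residue then amounts to deleting a box, and the product formula follows by induction. We also evaluate the bitraces needed for $p>1$, in a form that corrects and simplifies the original statement.

## 1. INTRODUCTION

Apart from finitely many exceptions, every finite irreducible complex reflection group is one of the groups $G(r,p,n)$, where $p$ divides $r$ [ST]. This family contains the symmetric groups, the wreath products $G(r,1,n)=\mathbb Z_r\wr\mathcal S_n$, and the Weyl groups of types B and D. Its Iwahori-Hecke algebras $H_{r,p,n}$ were introduced in [AK], [BM], [Ar2].

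Murnaghan-Nakayama rules for these algebras were found for type A in [Ram], for the classical types in [HR1], and in general by Halverson and Ram [HR2]. Rules for a different family of elements of $H_{r,n}=H_{r,1,n}$ come from Shoji's Frobenius formula [Sho], [JL]. In this paper we reprove the character formulas of [HR2], namely Theorems 2.15, 2.17 and 3.19 there. They appear below as Theorems 2.7, 2.10 and 3.4. The only results we quote are the constructions of the irreducible modules.

Following Greene [Gre], Halverson and Ram add up diagonal entries in the seminormal representations. To evaluate the resulting sums they sort the tableaux by their first box, apply the poset theorem of [HR1] to a modified poset for each choice of that box, compare the Möbius functions of these posets, and finish with a quotient of alternants. Greene's identity, on which this rests, has since been studied by means of graph operations [BF], Newton interpolation [Ily], valuations on cones [BFLR], and root polytopes [Mes].

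We also sort by the first box, but we need none of this machinery. The sums in question are the coefficients, at $0$ and at $\infty$, of a rational function $F_\theta(z)$ attached to a shape $\theta$. Theorem 4.4 writes $F_\theta(z)$ as a product over the boxes of $\theta$. That identity is a form of Greene's, for the poset of $\theta$ with a least element adjoined. What is new, as far as we know, is to write the product so that the inductive step is the single substitution $z=x_s$, and to read all the character values from its two expansions. Related ideas are the edge contraction property in [BF] and Strahov's sums over tableaux with a prescribed last box [Str].

For $p>1$ we keep the plan of [HR2], which uses Clifford theory and the "laced" tableaux of that paper. The computation reduces to one product and one average over roots of unity. It shows that each nonzero bitrace is a character value of a smaller algebra $H_{\bar r,\bar n}$, multiplied by a power of a quantum integer.

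**Remark.** References to [HR2] are to its arXiv version. Theorem 3.19 there needs two corrections, which are explained in Remark 3.5. The theorem on general planar posets in [HR2] is a tool that we neither use nor reprove. As in [HR2], we compute characters on standard elements and do not discuss how these values determine the others; for $H_{r,n}$, see the account of Mak's work in [JL, Section 1].

## 2. CHARACTERS OF IWAHORI-HECKE ALGEBRAS OF $\mathbb Z_r\wr\mathcal S_n$

Let $q,u_1,\dots,u_r$ be nonzero elements of a field containing $\mathbb C$, such that the elements $u_kq^{2j}$, for $1\le k\le r$ and $j\in\mathbb Z$, are all distinct. For example, they may be indeterminates. The algebra $H_{r,n}$ has generators $T_1,\dots,T_n$ and relations

1. $T_iT_j=T_jT_i$, for $|i-j|>1$,
2. $T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}$, for $2\le i<n$,
3. $T_1T_2T_1T_2=T_2T_1T_2T_1$,
4. $(T_1-u_1)\cdots(T_1-u_r)=0$,
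5. $(T_i-q)(T_i+q^{-1})=0$, for $2\le i\le n$.

Put $t_k=T_k\cdots T_2T_1T_2\cdots T_k$. These elements are invertible.

**Shapes and Standard Tableaux.**

An *$r$-partition* is an $r$-tuple of partitions, drawn as $r$ separate Ferrers diagrams. A *shape* is a difference $\theta=\lambda/\mu$ of $r$-partitions $\mu\subseteq\lambda$. For a box $b$, write $b^{\uparrow}$, $b^{\leftarrow}$ and $b^{\nwarrow}$ for the positions immediately north, west and northwest of $b$. If $b$ and $b^{\nwarrow}$ lie in a shape, then so do $b^{\uparrow}$ and $b^{\leftarrow}$.

We regard a *standard tableau* of shape $\theta$ as a list $L=(b_1,\dots,b_n)$ of the boxes of $\theta$ in which each box $b$ comes after those of $b^{\uparrow},b^{\leftarrow}$ that lie in $\theta$. Let $\mathcal L(\theta)$ be the set of these lists. The *content* of the box $b$ in row $i$ and column $j$ of the $k$th diagram is
$$\operatorname{ct}(b)=u_kq^{2(j-i)}.\tag{2.1}$$
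Two boxes have equal contents only if they are on the same diagonal of the same diagram. Such boxes are never consecutive in a standard tableau, since the box east of the earlier one must be listed between them. For boxes with different contents, put
$$\rho(b,b')=\frac{q-q^{-1}}{1-\operatorname{ct}(b)/\operatorname{ct}(b')}.\tag{2.2}$$

**Representations.**

Let $V^\lambda$ be the vector space with basis $\{v_L\mid L\in\mathcal L(\lambda)\}$. Write $s_kL$ for the list $L$ with the entries in places $k-1$ and $k$ interchanged, and set $v_{s_kL}=0$ if this list is not standard.

**Theorem 2.3.** ([Hfs], [AK], [Ar1]) *As $\lambda$ runs over the $r$-partitions of size $n$, the spaces $V^\lambda$ are the irreducible $H_{r,n}$-modules, with action*
$$\begin{aligned}
t_kv_L&=\operatorname{ct}(b_k)\,v_L, &&1\le k\le n,\\
T_kv_L&=\rho(b_{k-1},b_k)\,v_L+\bigl(q^{-1}+\rho(b_{k-1},b_k)\bigr)\,v_{s_kL}, &&2\le k\le n.
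\end{aligned}\tag{2.4}$$

**Standard Elements.**

Let $0=\ell_0<\ell_1<\dots<\ell_m=n$, and let $i_1,\dots,i_m$ be integers. The corresponding *standard element* is
$$T_{\vec\ell}^{\vec i}=g_1g_2\cdots g_n,\qquad
g_k=\begin{cases}t_k^{\,i_j},&\text{if }k=\ell_{j-1}+1\text{ for some }j,\\ T_k,&\text{otherwise.}\end{cases}\tag{2.5}$$
In [HR2] the exponents satisfy $0\le i_j<r$. We allow all integers, since these arise in Section 3.

**Characters.**

Let $\chi^\lambda$ be the character of $V^\lambda$. For a shape $\theta$ with $n\ge1$ boxes and an integer $k$, define
$$\Delta^{(k)}(\theta)=\sum_{L\in\mathcal L(\theta)}\operatorname{ct}(b_1)^k\,\rho(b_1,b_2)\cdots\rho(b_{n-1},b_n).\tag{2.6}$$

**Theorem 2.7.** *For every $r$-partition $\lambda$ of size $n$,*
$$\chi^\lambda(T_{\vec\ell}^{\vec i})=\sum\ \prod_{j=1}^m\Delta^{(i_j)}(\mu^{(j)}/\mu^{(j-1)}),$$
*summed over the chains of $r$-partitions $\emptyset=\mu^{(0)}\subseteq\dots\subseteq\mu^{(m)}=\lambda$ with $|\mu^{(j)}|=\ell_j$.*

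*Proof.* Apply $g_n,\dots,g_1$ to $v_L$ in turn. By (2.4), the step $g_k$ either keeps the list or, if $g_k=T_k$, may interchange places $k-1$ and $k$. The first interchange moves a box out of a place that no later step touches. So only the term with no interchanges returns to $v_L$, and
$$\chi^\lambda(T_{\vec\ell}^{\vec i})=\sum_{L\in\mathcal L(\lambda)}\prod_{k=1}^n\phi_k,\qquad
\phi_k=\begin{cases}\operatorname{ct}(b_k)^{i_j},&\text{if }k=\ell_{j-1}+1,\\ \rho(b_{k-1},b_k),&\text{otherwise.}\end{cases}\tag{2.8}$$
Let $\mu^{(j)}$ consist of the first $\ell_j$ boxes of $L$. Choosing $L$ is the same as choosing this chain and a standard tableau of each $\mu^{(j)}/\mu^{(j-1)}$, which gives the formula. $\square$

It remains to evaluate $\Delta^{(k)}(\theta)$. A box $b\in\theta$ is a *sharp corner* if neither $b^{\uparrow}$ nor $b^{\leftarrow}$ lies in $\theta$. It is a *dull corner* if both lie in $\theta$ but $b^{\nwarrow}$ does not. Let SC and DC be the sets of these corners, and let $cc$ be the number of connected components of $\theta$, where boxes are connected through common edges. Then
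$$|\mathrm{SC}|-|\mathrm{DC}|=cc.\tag{2.9}$$
Indeed, the top row of a component has one sharp corner and no dull corner. Any other row has one of each if it starts strictly west of the row above it, and neither if it starts in the same column.

A *broken border strip* is a shape with no $2\times2$ block of boxes. For such a shape put
$$\operatorname{wt}(\theta)=(q-q^{-1})^{cc-1}\prod_{\xi}q^{\operatorname{col}(\xi)-1}(-q^{-1})^{\operatorname{row}(\xi)-1},$$
where $\xi$ runs over the components, and $\operatorname{row}(\xi)$ and $\operatorname{col}(\xi)$ count the rows and columns of $\xi$. Let $e_j$ and $h_j$ be the elementary and complete symmetric functions, with $h_j=0$ for $j<0$.

The next theorem is deduced from Theorem 4.4. That identity involves no representation theory, and we prove it separately in Section 4.

**Theorem 2.10.** *Let $\theta$ be a shape with $n\geq 1$ boxes.*

*(a) If $\theta$ is not a broken border strip, then $\Delta^{(k)}(\theta)=0$ for all $k\in\mathbb Z$.*

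*(b) If $\theta$ is a broken border strip, then $\Delta^{(0)}(\theta)=\operatorname{wt}(\theta)$ and, for $k\ge1$,*
$$\begin{aligned}
\Delta^{(k)}(\theta)&=(-1)^{cc-1}\operatorname{wt}(\theta)\,\frac{\prod_{b\in\mathrm{SC}}\operatorname{ct}(b)}{\prod_{b\in\mathrm{DC}}\operatorname{ct}(b)}\sum_{j=0}^{|\mathrm{DC}|}(-1)^je_j(\operatorname{ct}(\mathrm{DC}))\,h_{k-j-cc}(\operatorname{ct}(\mathrm{SC})),\\
\Delta^{(-k)}(\theta)&=\operatorname{wt}(\theta)\sum_{j=0}^{|\mathrm{DC}|}(-1)^je_j(\operatorname{ct}(\mathrm{DC})^{-1})\,h_{k-j}(\operatorname{ct}(\mathrm{SC})^{-1}).
\end{aligned}$$

*Proof.* Let $z$ be an indeterminate, and put
$$G(z)=\sum_{L\in\mathcal L(\theta)}\frac{\rho(b_1,b_2)\cdots\rho(b_{n-1},b_n)}{1-z/\operatorname{ct}(b_1)}.$$
This function expands as $\sum_{k\ge0}\Delta^{(-k)}(\theta)z^k$ at $z=0$, and as $-\sum_{k\ge1}\Delta^{(k)}(\theta)z^{-k}$ at $z=\infty$. By Theorem 4.4, it equals $(q-q^{-1})^{n-1}$ times the product (4.3) evaluated at $x_b=\operatorname{ct}(b)$. No denominator on either side vanishes under this substitution.

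If $\theta$ has a $2\times2$ block with southeast box $b$, then (4.3) contains the factor $1-\operatorname{ct}(b^{\nwarrow})/\operatorname{ct}(b)=0$. This proves (a).

Otherwise, consecutive rows of a component $\xi$ overlap in exactly one column. So $\xi$ has $\operatorname{row}(\xi)-1$ vertically adjacent pairs of boxes and $\operatorname{col}(\xi)-1$ horizontally adjacent pairs, and $\theta$ has $n-cc$ adjacent pairs in all. Since $\rho(b^{\leftarrow},b)=q$ and $\rho(b^{\uparrow},b)=-q^{-1}$, we get
$$G(z)=\operatorname{wt}(\theta)\,\frac{\prod_{b\in\mathrm{DC}}(1-z/\operatorname{ct}(b))}{\prod_{b\in\mathrm{SC}}(1-z/\operatorname{ct}(b))}.\tag{2.11}$$
Expanding at $z=0$ gives $\Delta^{(0)}$ and $\Delta^{(-k)}$. By (2.9), the fraction in (2.11) also equals
$$(-z)^{-cc}\,\frac{\prod_{b\in\mathrm{SC}}\operatorname{ct}(b)}{\prod_{b\in\mathrm{DC}}\operatorname{ct}(b)}\cdot\frac{\prod_{b\in\mathrm{DC}}(1-\operatorname{ct}(b)/z)}{\prod_{b\in\mathrm{SC}}(1-\operatorname{ct}(b)/z)},$$
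and expanding at $z=\infty$ gives $\Delta^{(k)}$. $\square$

## 3. CHARACTERS OF IWAHORI-HECKE ALGEBRAS OF $G(r,p,n)$

In this section we express the characters of $H_{r,p,n}$ through those computed in Section 2.

**The Hecke Algebras.**

Let $r=pd$, $n\ge2$ and $\varepsilon=e^{2\pi i/p}$, and let $q,y_0,\dots,y_{d-1}$ be indeterminates. Take the $r$ parameters of $H_{r,n}$ to be $u_{k,l}=\varepsilon^ly_k$, for $0\le k<d$ and $l\in\mathbb Z/p\mathbb Z$, and index the diagrams of an $r$-partition accordingly, $\lambda=(\lambda^{(k,l)})$. The algebra $H_{r,p,n}$ is the subalgebra of $H_{r,n}$ generated by
$$a_0=T_1^p,\qquad a_1=T_1^{-1}T_2T_1,\qquad a_k=T_k\quad(2\le k\le n).$$

**Irreducible Representations.**

Let $\sigma$ move each box of diagram $(k,l)$ to the same position in diagram $(k,l+1)$, and put $\sigma v_L=v_{\sigma L}$. Since $\sigma$ multiplies all contents by $\varepsilon$, (2.4) gives
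$$t_1\sigma=\varepsilon\,\sigma t_1,\qquad T_k\sigma=\sigma T_k\quad(k\ge2).\tag{3.1}$$
So $\sigma$ commutes with $H_{r,p,n}$.

Let $K_\lambda$ be the stabilizer of $\lambda$ in $\langle\sigma\rangle\cong\mathbb Z/p\mathbb Z$. It is generated by $\sigma^f$, where $f=p/|K_\lambda|$. For $\beta$ an integer modulo $|K_\lambda|$, let $V^{(\lambda,\beta)}$ be the $\varepsilon^{\beta f}$-eigenspace of $\sigma^f$ on $V^\lambda$.

**Theorem 3.2.** ([Ar2, Theorem 2.6]) *As $\lambda$ runs over representatives of the $\sigma$-orbits of $r$-partitions of size $n$, and $\beta$ over the integers modulo $|K_\lambda|$, the spaces $V^{(\lambda,\beta)}$ are the irreducible $H_{r,p,n}$-modules.*

**Characters.**

Write $\operatorname{tr}$ for the trace on $V^\lambda$. Projecting onto the eigenspace shows that the character of $V^{(\lambda,\beta)}$ is
$$\chi^{(\lambda,\beta)}(X)=\frac1{|K_\lambda|}\sum_{\alpha=0}^{|K_\lambda|-1}\varepsilon^{-\alpha\beta f}\operatorname{tr}(X\sigma^{\alpha f}),\qquad X\in H_{r,p,n}.\tag{3.3}$$

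Fix $\tau=\sigma^{\alpha f}$ and let $\gamma$ be its order. Then $\tau$ multiplies contents by $\omega=\varepsilon^{\alpha f}$, a primitive $\gamma$th root of unity, and every $\tau$-orbit of boxes has $\gamma$ elements. We identify the orbits in $\lambda$ with the boxes of
$$\bar\lambda=(\lambda^{(k,l)})_{0\le k<d,\ 0\le l<p/\gamma}.$$
This is an $\bar r$-partition of size $\bar n$, where $\bar r=r/\gamma$ and $\bar n=n/\gamma$.

Give $H_{\bar r,\bar n}$ the parameters $q^\gamma$ and $u_{k,l}^\gamma$, for $0\le l<p/\gamma$. They satisfy the hypothesis of Section 2. Write $\overline{\operatorname{ct}}$ and $\bar\rho$ for (2.1) and (2.2) with these parameters, so that the orbit $\bar b$ of a box $b$ has $\overline{\operatorname{ct}}(\bar b)=\operatorname{ct}(b)^\gamma$. Put $[\gamma]=(q^\gamma-q^{-\gamma})/(q-q^{-1})$.

**Theorem 3.4.** *If $\gamma$ divides every $\ell_j$ and every $i_j$, then*
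$$\operatorname{tr}(T_{\vec\ell}^{\vec i}\,\tau)=[\gamma]^m\,\chi^{\bar\lambda}\bigl(T_{\vec\ell/\gamma}^{\vec i/\gamma}\bigr),$$
*where $\chi^{\bar\lambda}$ is the character of $H_{\bar r,\bar n}$ given by Theorems 2.7 and 2.10. Otherwise the trace is $0$.*

**Remark 3.5.** This is [HR2, Theorem 3.19] with two corrections.

(i) Part (b) of that theorem says that the trace vanishes as soon as some $i_j$ is nonzero. The condition should be $\gamma\nmid i_j$. For example, take $r=4$ and $p=n=2$, and let $\lambda$ have one box in each of $\lambda^{(0,0)}$ and $\lambda^{(0,1)}$. Then $t_1^2$ acts as $y_0^2$, and both off-diagonal entries of $T_2$ are $(q+q^{-1})/2$. Hence $\operatorname{tr}(t_1^2T_2\sigma)=y_0^2(q+q^{-1})\ne0$.

(ii) The constant in part (c) is $\gamma^{\bar n}[\gamma]^{m-\bar n}C$, where the printed product $C$ has a zero denominator when $\gamma=p$. It should read
$$C=\prod_{e=1}^{\gamma-1}\Bigl(\frac q{1-\omega^{-e}}+\frac{q^{-1}}{1-\omega^e}\Bigr)^{\bar n}.$$
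By (3.7) below, $C=([\gamma]/\gamma)^{\bar n}$, so the constant is $[\gamma]^m$.

**Standard Elements.**

Put $S_1=a_0=t_1^p$ and $S_k=a_k\cdots a_3a_1a_2a_3\cdots a_k=t_1^{-1}t_k$ for $k\ge2$. The standard elements of $H_{r,p,n}$ are of two kinds. The element $S$ is obtained from the word (2.5) by replacing each $t_k$ with $S_k$. When $\ell_1\ge2$, the element $\tilde S$ is obtained from $S$ by also replacing the factor $g_2=a_2$ with $a_1$.

**Theorem 3.6.** *Let $I=i_2+\dots+i_m$ and $\vec i\,'=(pi_1-I,i_2,\dots,i_m)$. Then*
$$\chi^{(\lambda,\beta)}(S)=\frac1{|K_\lambda|}\sum_{\alpha=0}^{|K_\lambda|-1}\varepsilon^{-\alpha\beta f}\operatorname{tr}(T_{\vec\ell}^{\vec i\,'}\sigma^{\alpha f}),\qquad
\chi^{(\lambda,\beta)}(\tilde S)=\chi^{(\lambda,\beta-1)}(S),$$
*where the traces are given by Theorem 3.4.*

*Proof.* Since $t_1$ commutes with every $t_k$ and with $T_3,\dots,T_n$, we have $S=t_1^{I}\,T_{\vec\ell}^{\vec i\,'}\,t_1^{-I}$ and $\tilde S=t_1^{-1}St_1$. By (3.1), $\operatorname{tr}(t_1^eXt_1^{-e}\tau)=\omega^{-e}\operatorname{tr}(X\tau)$ for every $X$ and every integer $e$. By Theorem 3.4, $\operatorname{tr}(T_{\vec\ell}^{\vec i\,'}\tau)=0$ unless $\gamma\mid I$. Therefore $\operatorname{tr}(S\tau)=\operatorname{tr}(T_{\vec\ell}^{\vec i\,'}\tau)$ and $\operatorname{tr}(\tilde S\tau)=\omega\operatorname{tr}(S\tau)$. Substitute these in (3.3). $\square$

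**Proof of Theorem 3.4.**

The trace is the sum over $L$ of the coefficient of $v_{\tau^{-1}L}$ in $g_1\cdots g_nv_L$. Expand this vector as in the proof of Theorem 2.7. For a given term, cut $L$ between places $k-1$ and $k$ whenever the step $g_k$ makes no interchange, and call the pieces *runs*. The effect of the interchanges is to carry the last box of each run to the front of that run.

The outcome is $\tau^{-1}L$ exactly when each run has the form $(\tau c,\tau^2c,\dots,\tau^ec)$ with $\tau^ec=c$. The boxes of a run are distinct, so $e=\gamma$. A run always ends at place $\ell_j$, so the trace is $0$ unless $\gamma$ divides every $\ell_j$. Assume that it does. Then there is one term for each standard list of the form
$$L=(\tau c_1,\dots,\tau^\gamma c_1,\ \ \tau c_2,\dots,\tau^\gamma c_2,\ \ \dots,\ \ \tau c_{\bar n},\dots,\tau^\gamma c_{\bar n}).$$
Adjacent boxes lie in different orbits. Hence a list that goes through the orbits one at a time is standard exactly when its list of orbits $\bar L=(\bar c_1,\dots,\bar c_{\bar n})$ lies in $\mathcal L(\bar\lambda)$. This applies both to $L$ and to the intermediate lists.

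On its way to the front of its run, $c_k$ passes $\tau^ec_k$ for $e=\gamma-1,\dots,1$. These interchanges contribute
$$\prod_{e=1}^{\gamma-1}\bigl(q^{-1}+\rho(\tau^ec_k,c_k)\bigr)=\prod_{e=1}^{\gamma-1}\frac{q-q^{-1}\omega^e}{1-\omega^e}=\frac{[\gamma]}\gamma,\tag{3.7}$$
because $\prod_{e=1}^{\gamma-1}(X-\omega^eY)=X^{\gamma-1}+X^{\gamma-2}Y+\dots+Y^{\gamma-1}$. The next step finds $c_k$ at the front of its run and, if $k>1$, finds $c_{k-1}$ still at the end of the preceding run. It contributes $\psi_k=\operatorname{ct}(c_k)^{i_j}$ if $k=\ell_{j-1}/\gamma+1$, and $\psi_k=\rho(c_{k-1},c_k)$ otherwise. Thus
$$\operatorname{tr}(T_{\vec\ell}^{\vec i}\,\tau)=\sum_{\bar L\in\mathcal L(\bar\lambda)}\ \sum_{c_1\in\bar c_1}\cdots\sum_{c_{\bar n}\in\bar c_{\bar n}}\ \prod_{k=1}^{\bar n}\frac{[\gamma]}\gamma\,\psi_k.$$

Averaging over the substitutions $x\mapsto\omega^ex$ fixes $x^i$ if $\gamma\mid i$ and kills it otherwise. It therefore sends $1/(1-x)$ to $1/(1-x^\gamma)$, and so
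$$\sum_{c_k\in\bar c_k}\frac{[\gamma]}\gamma\,\psi_k=
\begin{cases}
[\gamma]\,\overline{\operatorname{ct}}(\bar c_k)^{i_j/\gamma},&\text{if }k=\ell_{j-1}/\gamma+1\text{ and }\gamma\mid i_j,\\
0,&\text{if }k=\ell_{j-1}/\gamma+1\text{ and }\gamma\nmid i_j,\\
\bar\rho(\bar c_{k-1},\bar c_k),&\text{otherwise.}
\end{cases}$$
These values depend only on $\bar L$, so we may sum over $c_{\bar n},\dots,c_1$ in that order. The result is $0$ if some $i_j$ is not divisible by $\gamma$. Otherwise it is $[\gamma]^m$ times the sum (2.8) for $\bar\lambda$. $\square$

## 4. THE PARTIAL FRACTION THEOREM

Let $\theta$ be a shape with $n\ge0$ boxes, and let $z$ and $x_b$, for $b\in\theta$, be independent indeterminates. Define
$$F_\theta(z)=\sum_{L\in\mathcal L(\theta)}\frac1{(1-z/x_{b_1})(1-x_{b_1}/x_{b_2})\cdots(1-x_{b_{n-1}}/x_{b_n})},\tag{4.1}$$
with $F_\emptyset=1$. Now *put $x_a=z$ for every position $a$ outside $\theta$*, and define
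$$P_\theta(z)=\prod_{b\in\theta}\frac{1-x_{b^{\nwarrow}}/x_b}{(1-x_{b^{\uparrow}}/x_b)(1-x_{b^{\leftarrow}}/x_b)}.\tag{4.2}$$

The factor of a sharp corner $b$ is $1/(1-z/x_b)$. The factor of a dull corner has $1-z/x_b$ as its numerator. If exactly one of $b^{\uparrow},b^{\leftarrow}$ lies in $\theta$, then $b^{\nwarrow}$ does not, and $z$ cancels. The remaining factors do not involve $z$. Hence
$$P_\theta(z)=\frac{\prod_{b\in\mathrm{DC}}(1-z/x_b)}{\prod_{b\in\mathrm{SC}}(1-z/x_b)}\cdot\frac{\prod_{a=b^{\nwarrow}}(1-x_a/x_b)}{\prod_{a=b^{\uparrow}\text{ or }a=b^{\leftarrow}}(1-x_a/x_b)},\tag{4.3}$$
where the last two products are over pairs of boxes $a,b$ of $\theta$.

**Theorem 4.4.** *For every shape $\theta$, we have $F_\theta(z)=P_\theta(z)$.*

*Proof.* Both sides are $1$ for the empty shape, so let $\theta$ be nonempty. A standard tableau of $\theta$ is a sharp corner $s$ followed by a standard tableau of the shape $\theta\setminus s$. Therefore
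$$F_\theta(z)=\sum_{s\in\mathrm{SC}}\frac{F_{\theta\setminus s}(x_s)}{1-z/x_s}.$$
By induction it is enough to show that $P_\theta$ satisfies the same recursion.

By (4.3) and (2.9), $P_\theta(z)$ vanishes at $z=\infty$, and its only poles are simple poles at the points $x_s$, $s\in\mathrm{SC}$. Its partial fraction expansion is thus
$$P_\theta(z)=\sum_{s\in\mathrm{SC}}\frac{A_s}{1-z/x_s},\qquad A_s=(1-z/x_s)P_\theta(z)\Big|_{z=x_s}.$$
Multiplying by $1-z/x_s$ deletes the factor of $s$ from (4.2). Setting $z=x_s$ then gives $s$ the same label as every position outside $\theta$, so the remaining factors are exactly those of $P_{\theta\setminus s}(x_s)$. Hence $A_s=P_{\theta\setminus s}(x_s)$. $\square$

## REFERENCES

[Ar1] S. Ariki, *On the semi-simplicity of the Hecke algebra of $(\mathbb Z/r\mathbb Z)\wr\mathfrak S_n$*, J. Algebra **169** (1994), 216–225.

[Ar2] S. Ariki, *Representation theory of a Hecke algebra of $G(r,p,n)$*, J. Algebra **177** (1995), 164–185.

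[AK] S. Ariki and K. Koike, *A Hecke algebra of $(\mathbb Z/r\mathbb Z)\wr\mathfrak S_n$ and construction of its irreducible representations*, Adv. Math. **106** (1994), 216–243.

[BF] A. Boussicault and V. Féray, *Application of graph combinatorics to rational identities of type A*, Electron. J. Combin. **16** (2009), R145.

[BFLR] A. Boussicault, V. Féray, A. Lascoux and V. Reiner, *Linear extension sums as valuations on cones*, arXiv:1008.3278.

[BM] M. Broué and G. Malle, *Zyklotomische Heckealgebren*, Astérisque **212** (1993), 119–189.

[Gre] C. Greene, *A rational-function identity related to the Murnaghan-Nakayama formula for the characters of $S_n$*, J. Algebraic Combin. **1** (1992), 235–255.

[HR1] T. Halverson and A. Ram, *Murnaghan-Nakayama rules for characters of Iwahori-Hecke algebras of classical type*, Trans. Amer. Math. Soc. **348** (1996), 3967–3995.

[HR2] T. Halverson and A. Ram, *Murnaghan-Nakayama rules for characters of Iwahori-Hecke algebras of the complex reflection groups $G(r,p,n)$*, Canad. J. Math. **50** (1998), 167–192; arXiv:math/9511222.

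[Hfs] P. N. Hoefsmit, *Representations of Hecke algebras of finite groups with BN-pairs of classical type*, Thesis, University of British Columbia, 1974.

[Ily] G. Ilyuta, *Calculus of linear extensions and Newton interpolation*, arXiv:0911.5620.

[JL] N. Jing and N. Liu, *Murnaghan-Nakayama rule for the cyclotomic Hecke algebra and applications*, arXiv:2504.18825.

[Mes] K. Mészáros, *Calculating Greene's function via root polytopes and subdivision algebras*, arXiv:1508.01301.

[Ram] A. Ram, *A Frobenius formula for the characters of the Hecke algebras*, Invent. Math. **106** (1991), 461–488.

[ST] G. C. Shephard and J. A. Todd, *Finite unitary reflection groups*, Canad. J. Math. **6** (1954), 274–304.

[Sho] T. Shoji, *A Frobenius formula for the characters of Ariki-Koike algebras*, J. Algebra **226** (2000), 818–856.

[Str] E. Strahov, *Generalized characters of the symmetric group*, arXiv:math/0605029.
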